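# Spin-dependent heavy quark splitting functions in QCD matter to all orders in opacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the in-medium splitting functions for $Q\to Qg$, $Q\to gQ$ and $g\to Q\bar Q$ with their full dependence on the heavy quark spins. The results hold to all orders in opacity and at finite momentum fraction, mass and $N_c$. They are governed by five real functions, and the kernels of Kang, Ringer and Vitev are the first-order terms of two combinations of these. One of the five is odd under naive time reversal. It polarizes heavy quarks normal to the splitting plane and generates a Collins asymmetry, although the medium is isotropic and its interactions conserve spin. We show that the first transverse momentum moment of this function is given exactly by the imaginary part of one three-body amplitude, so that the four-body color problem drops out. A dispersion relation then fixes the Collins moment in terms of the radiative spin-flip spectrum. Finally, we determine the sign and size of the effect at high energy and in a thick medium.

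## 1 Introduction

Charm and bottom hadrons are among the main probes of the quark-gluon plasma at RHIC and the LHC. Beyond their yields, their spin is of interest, since much of the polarization of a heavy quark is expected to survive in $\Lambda_c$ and $\Lambda_b$ baryons [1]. Spin relaxation through elastic scattering has been studied in kinetic theory [2]. For an energetic quark, however, elastic scattering conserves spin at leading power, whereas radiation does not.

Medium-induced radiation was first described in the BDMPS-Z formalism [3] and in the opacity expansion [4], and later in Soft Collinear Effective Theory with Glauber gluons [5]. Kang, Ringer and Vitev [6] included quark masses in this theory, which they called SCET$_{\rm M,G}$, and obtained the massive splitting functions to first order in opacity. These kernels remain in use, for example for heavy quark energy correlators [7]. A recursion for higher orders was given in [8], and $g\to c\bar c$ was resummed in [9]. The four-body color problem of the fully differential spectrum was studied at finite $N_c$ in [10] and at large $N_c$ in [11]. For massless partons it was recently solved numerically with a realistic potential [12]. All of these results are summed over spins.

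Less is known about polarization. The closest earlier work is that of Barata, Salgado and Silva [13], who treated $g\to Q\bar Q$ at large $N_c$ in the harmonic approximation. They found a transverse polarization that is linear in the mass and persists in an isotropic medium, so the existence of the effect in that channel is not new. Linear gluon polarization for an unpolarized parent was studied at large $N_c$ in [14]. In QED, Baier and Katkov analyzed the radiation of polarized electrons under multiple scattering [15]. A single spin asymmetry in $q\to qg$ on a shock wave, generated by odderon exchange, was found in [16].

In this paper we extend the result of [6] to arbitrary quark spins and all orders in opacity, with exact color and a general screened scattering rate. Our main results are:

- the polarized splitting functions (2.16)–(2.18), with the explicit first-order terms (2.21) and (2.22);
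- the exact moment formula (3.2) and the dispersion relation (3.9);
- the sign and the limiting values of the transverse spin effects, Eqs. (3.12)–(3.16).

To our knowledge, the quark spin dependence of the in-medium $Q\to Qg$ kernel, the polarized kernels at finite $N_c$, and the relations for the first moment have not been obtained before. Throughout, "exact" refers to the setting of [6]: one splitting, leading power in the collinear expansion, and a medium with local Gaussian correlations.

Section 2 derives the splitting functions and recovers [6]. Section 3 applies them to heavy quark polarization. We conclude in section 4.

## 2 Polarized splitting functions for massive quarks in the medium

We first fix the notation and derive the splitting vertices. We then include the medium to all orders, and finally specialize to first order in opacity.

### 2.1 Basic ingredients

A parton $a$ of energy $E$ is produced at $t=0$ and moves along $\hat{\boldsymbol z}$. It splits into $c$ and $b$, with momentum fractions $x$ and $\bar x=1-x$. In the frame where the pair has no transverse momentum, they carry $\boldsymbol k$ and $-\boldsymbol k$. The total transverse momentum is integrated over. We define

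$$
H=s\,(\boldsymbol k^2+\nu^2),\qquad s=\frac1{2x\bar xE},\qquad f_\alpha=\frac{v_\alpha}{\boldsymbol k^2+\nu^2},\qquad (v_1,v_2,v_0)=(k_1,k_2,\nu). \tag{2.1}
$$

Here $H$ is the light-front energy of the pair relative to the parent. With the Casimirs $C_{a,b,c}$, let $c_{bc}=(C_b+C_c-C_a)/2$, and similarly for $c_{ac}$ and $c_{ab}$. For quark mass $m>0$ and $0<x<1$ the channels are:

| channel | $c$ | $b$ | $\nu$ | $c_{bc}$ | $c_{ac}$ | $c_{ab}$ |
|---|---|---|---|---|---|---|
| $Q\to Qg$ | $g$ | $Q$ | $xm$ | $N_c/2$ | $N_c/2$ | $-1/(2N_c)$ |
| $g\to Q\bar Q$ | $Q$ | $\bar Q$ | $m$ | $-1/(2N_c)$ | $N_c/2$ | $N_c/2$ |

The channel $Q\to gQ$ follows from $Q\to Qg$ by $x\to\bar x$ and $\boldsymbol k\to-\boldsymbol k$.

The Glauber field is Gaussian, with

$$
\langle g\mathcal A^{-,d}(t,\boldsymbol r)\,g\mathcal A^{-,d'}(t',\boldsymbol r')\rangle=\delta^{dd'}\delta(t-t')\int d^2q\;w(t,\boldsymbol q)\,e^{i\boldsymbol q\cdot(\boldsymbol r-\boldsymbol r')}. \tag{2.2}
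$$

The rate used in [6] is

$$
w(t,\boldsymbol q)=\gamma(t)\,\frac{\mu^2}{\pi(\boldsymbol q^2+\mu^2)^2},\qquad \gamma=\frac1{C_A\lambda_g}. \tag{2.3}
$$

Unless stated otherwise, we allow any isotropic, $E$-independent $w\ge0$ that is bounded by a constant times (2.3). The profile $\gamma(t)$ is arbitrary, provided it vanishes for $t>L$ and $\bar n=\int dt\,\gamma$ is finite.

### 2.2 Splitting vertices in the vacuum

We use two-component light-front spinors [17]. In the Dirac representation, the large components of the quark field have the form $(\chi,\sigma_3\chi)$, where $\chi$ is the rest-frame spinor. Eliminating the small components in the gauge $\mathcal A^+=0$ gives

$$
p^-=g\mathcal A^-+\Sigma^\dagger\frac1{p^+}\Sigma,\qquad \Sigma=m+\sigma_j\sigma_3\,(p_j-g\mathcal A_j). \tag{2.4}
$$

This is the collinear quark sector of SCET$_{\rm M,G}$. The Glauber field enters only through $\mathcal A^-$ and therefore conserves spin. The same is true for its coupling to collinear gluons [5, 6]. Below we set the plus momentum of the parent to one and use $\sigma_i\sigma_j=\delta_{ij}+i\epsilon_{ij}\sigma_3$ and $\sigma_i\sigma_3=-i\epsilon_{ij}\sigma_j$.

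#### 2.2.1 $Q\to Qg$

The emitted gluon has $\varepsilon^-=2\boldsymbol k\cdot\boldsymbol\varepsilon/x$. The coefficient of $g\varepsilon_i^*$ in (2.4) is

$$
\frac{2k_i}{x}-\frac{(m-\sigma_3\sigma_jk_j)\sigma_i\sigma_3}{\bar x}-m\sigma_3\sigma_i=\frac{(2-x)k_i-ix\,\epsilon_{ij}(k_j\sigma_3-\nu\sigma_j)}{x\bar x}. \tag{2.5}
$$

#### 2.2.2 $g\to Q\bar Q$

We treat the antiquark as an incoming line with momentum $(-\bar x,\boldsymbol k)$. The coefficient of $-g\varepsilon_i$ is

$$
\frac{(m+\sigma_3\sigma_jk_j)\sigma_i\sigma_3}{x}-\frac{\sigma_3\sigma_i(m+\sigma_j\sigma_3k_j)}{\bar x}=\frac{(1-2x)k_i-i\epsilon_{ij}(k_j\sigma_3+\nu\sigma_j)}{x\bar x}. \tag{2.6}
$$

Projecting the antiquark spinor on its large components shows that an antiquark of spin $\bar{\boldsymbol S}$ is represented by $\sigma_3(1-\bar{\boldsymbol S}\cdot\boldsymbol\sigma)\sigma_3/2$. It thus acts as an incoming spin $(\bar S_1,\bar S_2,-\bar S_3)$.

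Both numerators have the form

$$
\Gamma_i(v)=h_1v_i-ih_2\,\epsilon_{ij}(v_j\sigma_3-\eta\,v_0\sigma_j), \tag{2.7}
$$

with $(h_1,h_2,\eta)=(2-x,x,1)$ for $Q\to Qg$ and $(1-2x,1,-1)$ for $g\to Q\bar Q$. By transverse boost invariance, (2.7) also holds when the parent has transverse momentum.

### 2.3 Evolution in the medium to all orders in opacity

Propagation in the medium is spin independent, and $\Gamma_i$ is linear in $v$. In any field configuration, the amplitude is therefore $\mathcal M_i=\Gamma_i(a)$, where $a_\alpha$ is the amplitude of a spinless splitting with vertex $v_\alpha$. We need the positive Hermitian matrix $W_{\alpha\beta}(\boldsymbol k)=\langle a_\alpha a_\beta^*\rangle$, summed over color and total momentum. We normalize it to $f_\alpha f_\beta$ in the vacuum. The equations below are those of [3, 10, 12, 18], with the mass included and the two vertex indices left open.

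Let $\boldsymbol r$ be the separation conjugate to $\boldsymbol k$. Relative to the center of the pair, $c$ is at $\bar x\boldsymbol r$ and $b$ is at $-x\boldsymbol r$. A Glauber gluon with momentum $\boldsymbol q$ acts on the parent as the color generator $T_a$ and on the pair as

$$J=T_c\,e^{i\bar x\boldsymbol q\cdot\boldsymbol r}+T_b\,e^{-ix\boldsymbol q\cdot\boldsymbol r}.$$

It also shifts the total momentum, on which neither $H$ nor the vertex depends. Averaging an infinitesimal time step with (2.2) gives the single- and double-Born terms for the pair density matrix,

$$
\mathcal D\rho=\int d^2q\,w\left[J\rho J^\dagger-\tfrac12\{J^\dagger J,\rho\}\right], \tag{2.8}
$$

where the adjoint index is summed. Here $\rho$ is a matrix in the full color space of the pair.

Let $I$ be the isometry that embeds the $d_a$ color states of the parent in those of the pair. It satisfies $(T_b+T_c)I=IT_a$, and hence

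$$T_b\!\cdot\!T_c\,I=-c_{bc}I,\qquad T_cIT_a=c_{ac}I,\qquad T_bIT_a=c_{ab}I.$$

By color invariance, the pair–parent interference has the form $\psi_\alpha(\boldsymbol k)I/d_a$. The medium acts on it as $\int d^2q\,w\,[J\psi IT_a-\frac12(J^\dagger J+C_a)\psi I]=-V\psi\,I$, where

$$
V(\boldsymbol r)=\sum_{j}c_j\int d^2q\,w\,(1-\cos \ell_j\boldsymbol q\cdot\boldsymbol r),\qquad (c_j,\ell_j)=(c_{bc},1),\ (c_{ac},\bar x),\ (c_{ab},x). \tag{2.9}
$$

Although one $c_j$ is negative, $V\ge0$, because $V=\frac1{2d_a}\int d^2q\,w\,{\rm tr}\,(JI-IT_a)^\dagger(JI-IT_a)$.

The transition matrix element is $sv_\alpha=Hf_\alpha$. With $P=II^\dagger/d_a$ and $\psi=\rho=0$ at $t=0$, we obtain

$$
\begin{aligned}
\partial_t\psi_\alpha&=-(iH+V)\psi_\alpha-iHf_\alpha,\\
\partial_t\rho_{\alpha\beta}&=-i[H,\rho_{\alpha\beta}]+\mathcal D\rho_{\alpha\beta}-i\,(Hf_\alpha\psi_\beta^\dagger-\psi_\alpha f_\beta^\dagger H)P .
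\end{aligned}\tag{2.10}
$$

In the vacuum, $\psi^{(0)}_\alpha=-(1-e^{-iHt})f_\alpha$.

The amplitude for an outgoing on-shell pair is the bare pair amplitude plus $f_\alpha$ times the parent amplitude. Its density matrix is

$$R_{\alpha\beta}=\rho_{\alpha\beta}+(f_\alpha\psi_\beta^\dagger+\psi_\alpha f_\beta^\dagger+f_\alpha f_\beta^\dagger)P .$$

Differentiating with (2.10), all terms containing $H$ combine into a commutator:

$$
\partial_tR_{\alpha\beta}=-i[H,R_{\alpha\beta}]+\mathcal D\rho_{\alpha\beta}-\big[(V\psi_\alpha)f_\beta^\dagger+f_\alpha(V\psi_\beta)^\dagger\big]P . \tag{2.11}
$$

The commutator has no diagonal elements in $\boldsymbol k$. Therefore

$$
W_{\alpha\beta}=f_\alpha f_\beta+\int_0^Ldt\,\Big[{\rm tr}\,\langle\boldsymbol k|\mathcal D\rho_{\alpha\beta}|\boldsymbol k\rangle-f_\beta\,V\psi_\alpha-f_\alpha\,(V\psi_\beta)^*\Big]. \tag{2.12}
$$

We will need the large-momentum behavior of the solution. Let $\langle k\rangle=1+|\boldsymbol k|/\mu$, $n_1=n_2=1$ and $n_0=2$. The symbol $K$ denotes constants that may depend on $x$, $m$ and the medium. For $\ell\ne0$ and $0\le n\le4$,

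$$\int d^2q\,\langle q\rangle^{-4}\langle k+\ell q\rangle^{-n}\le K\langle k\rangle^{-n}.$$

For $n=4$ this holds because either $|\ell\boldsymbol q|$ or $|\boldsymbol k+\ell\boldsymbol q|$ is at least $|\boldsymbol k|/2$. Hölder's inequality extends it to smaller $n$, and to products of two shifted factors of total power at most four.

It follows that $V$ and $\mathcal D$ are bounded by $K\gamma(t)$ in the correspondingly weighted supremum norms, while free propagation preserves these norms. Iterating the first line of (2.10) and Eq. (2.11), the $N$th order in opacity is bounded by a constant times $(K\bar n)^N/N!$. The series thus converges for every opacity, and

$$
|\psi_\alpha|\le K\langle k\rangle^{-n_\alpha},\qquad |\rho_{\alpha\beta}(\boldsymbol k,\boldsymbol k')|\le K\langle k\rangle^{-n_\alpha}\langle k'\rangle^{-n_\beta}. \tag{2.13}
$$

In addition, $Vf_\alpha=O(k^{-3}\ln k)$, so that $Vf_\alpha$ is integrable. To see this, use a second-order Taylor expansion for $|\ell_j\boldsymbol q|<|\boldsymbol k|/2$, where the linear term averages to zero, and use the $q^{-4}$ tail of $w$ elsewhere.

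### 2.4 The polarized splitting functions

For a given $\boldsymbol k$, we choose the axes $(\hat{\boldsymbol k},\hat{\boldsymbol z}\times\hat{\boldsymbol k},\hat{\boldsymbol z})$. Reflection in the splitting plane reverses $a_2$, so $W_{12}=W_{20}=0$. Five real functions remain:

$$
W_\parallel=W_{11},\quad W_\perp=W_{22},\quad W_0=W_{00},\quad W_e+iW_o=W_{10}. \tag{2.14}
$$

We write $W_T=W_\parallel+W_\perp$. In the vacuum, $W_\perp=W_o=0$.

From (2.7), $\mathcal M_1=h_1a_1-ih_2(a_2\sigma_3-\eta a_0\sigma_2)$ and $\mathcal M_2=h_1a_2+ih_2(a_1\sigma_3-\eta a_0\sigma_1)$. For an incoming spin matrix $\varrho$, this gives

$$
\begin{aligned}
\sum_i\langle\mathcal M_i\varrho\mathcal M_i^\dagger\rangle={}&W_T(h_1^2\varrho+h_2^2\sigma_3\varrho\sigma_3)+h_2^2W_0(\sigma_1\varrho\sigma_1+\sigma_2\varrho\sigma_2)\\
&-\eta h_2\big[W_{10}(ih_1\varrho\sigma_2+h_2\sigma_3\varrho\sigma_1)+{\rm h.c.}\big].
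\end{aligned}\tag{2.15}
$$

We insert $\varrho=(1+\boldsymbol S\cdot\boldsymbol\sigma)/2$ and project on the final spin $\boldsymbol S'$. The normalization is fixed by the vacuum splitting functions of [6]. The result for $Q\to Qg$ is

$$
\begin{aligned}
\frac{dN(\boldsymbol S,\boldsymbol S')}{dx\,d^2k}=\frac{\alpha_sC_F}{4\pi^2x}\Big\{&(1+\bar x^2)W_T(1+S_3S_3')+x^2W_0(1-S_3S_3')+2\bar xW_T\,\boldsymbol S_\perp\!\cdot\!\boldsymbol S'_\perp\\
&+2xW_e(\bar xS_1S_3'-S_3S_1')+2xW_o(S_2'+\bar xS_2)\Big\}.
\end{aligned}\tag{2.16}
$$

For an unpolarized gluon that splits into a quark and an antiquark with spins $\boldsymbol S$ and $\bar{\boldsymbol S}$, we find

$$
\begin{aligned}
\frac{dN(\boldsymbol S,\bar{\boldsymbol S})}{dx\,d^2k}=\frac{\alpha_sT_R}{8\pi^2}\Big\{&(x^2+\bar x^2)W_T(1-S_3\bar S_3)+W_0(1+S_3\bar S_3)-2x\bar xW_T\,\boldsymbol S_\perp\!\cdot\!\bar{\boldsymbol S}_\perp\\
&+2W_e(x\bar S_1S_3-\bar xS_1\bar S_3)-2W_o(\bar xS_2-x\bar S_2)\Big\}.
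\end{aligned}\tag{2.17}
$$

This expression is symmetric under the exchange of quark and antiquark, as it must be.

For $Q\to gQ$ one observes the gluon, whose fraction we still call $x$. Its polarization matrix is $\rho^g_{ij}=\langle{\rm tr}\,\mathcal M_i\varrho\mathcal M_j^\dagger\rangle$, times the prefactor of (2.16). Its Stokes parameters are

$$
\begin{aligned}
\rho^g_{11}+\rho^g_{22}&=2(1+\bar x^2)W_T+2x^2W_0+4x\bar xW_oS_2,\\
\rho^g_{11}-\rho^g_{22}&=4\bar x(W_\parallel-W_\perp)+4xW_oS_2,\\
2\,{\rm Re}\,\rho^g_{12}&=-4xW_oS_1,\\
-2\,{\rm Im}\,\rho^g_{12}&=2x\big[(2-x)W_T+xW_0\big]S_3-4x\bar xW_eS_1 .
\end{aligned}\tag{2.18}
$$

Any other polarization observable follows from (2.7) and the same five functions.

The function $W_o$ produces single spin effects. In (2.16), it gives the daughter of an unpolarized quark a normal polarization $P'$. It also gives a polarized parent a left–right, or Collins [19], analyzing power $A_N$. In (2.17), it polarizes both members of the pair. For every medium and every $\boldsymbol k$,

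$$
A_N=\bar x\,P',\qquad |P'|\le(1+\bar x^2)^{-1/2},\qquad xP_Q=-\bar xP_{\bar Q}. \tag{2.19}
$$

The inequality follows from $W_o^2\le W_TW_0$.

### 2.5 First order in opacity

As in [6], let $\boldsymbol A=\boldsymbol k$, $\boldsymbol B=\boldsymbol k+x\boldsymbol q$, $\boldsymbol C=\boldsymbol k-\bar x\boldsymbol q$ and $\boldsymbol D=\boldsymbol k-\boldsymbol q$. Define $\rho^1={\rm tr}\,\rho$ and $\rho^T={\rm tr}\,(T_b\!\cdot\!T_c\,\rho)$. Since $w$ is even in $\boldsymbol q$, Eq. (2.8) gives, at any order in opacity,

$$
\begin{aligned}
{\rm tr}\,\langle\boldsymbol k|\mathcal D\rho|\boldsymbol k\rangle=\int d^2q\,w\,\Big\{&C_c[\rho^1(\boldsymbol C,\boldsymbol C)-\rho^1(\boldsymbol A,\boldsymbol A)]+C_b[\rho^1(\boldsymbol B,\boldsymbol B)-\rho^1(\boldsymbol A,\boldsymbol A)]\\
&+[\rho^T(\boldsymbol C,\boldsymbol B)-\rho^T(\boldsymbol D,\boldsymbol A)]+[\rho^T(\boldsymbol B,\boldsymbol C)-\rho^T(\boldsymbol A,\boldsymbol D)]\Big\}.
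\end{aligned}\tag{2.20}
$$

At first order we insert $\psi^{(0)}$ and $\rho^{(0)}=\psi^{(0)}\psi^{(0)\dagger}P$ into (2.12). Let $f^X=f(\boldsymbol X)$, $H_X=H(\boldsymbol X)$, $u_X=1-e^{-iH_Xt}$ and $u_{XY}=1-e^{-i(H_X-H_Y)t}$. Using $u_Xu_Y^*=u_X+u_Y^*-u_{XY}$, we obtain $W^{(1)}_{\alpha\beta}=\int dt\,d^2q\,w\,(\mathcal K_{\alpha\beta}+\mathcal K^*_{\beta\alpha})$ with

$$
\begin{aligned}
\mathcal K_{\alpha\beta}={}&u_Bf^B_\alpha\,(C_bf^B-c_{bc}f^C-c_{ab}f^A)_\beta+u_Cf^C_\alpha\,(C_cf^C-c_{bc}f^B-c_{ac}f^A)_\beta\\
&+c_{bc}\big[u_{CB}f^C_\alpha f^B_\beta+u_Af^A_\alpha(f^D-f^A)_\beta-u_{DA}f^D_\alpha f^A_\beta\big].
\end{aligned}\tag{2.21}
$$

For $\alpha=\beta$, each $u$ is replaced by one minus a cosine. With the color factors of section 2.1, the spin-averaged Eqs. (2.16) and (2.17) then reproduce the massive in-medium splitting functions of [6] term by term.

The sines are absent from that result, and they make up $W_o$. With $\Delta_X=\boldsymbol X^2+\nu^2$,

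$$
\begin{aligned}
W_o^{(1)}=\nu\int dt\,d^2q\,w\;\hat{\boldsymbol k}\!\cdot\!\boldsymbol q\,\Big\{&c_{bc}\frac{\sin H_Ct-\sin H_Bt-\sin(H_C-H_B)t}{\Delta_B\Delta_C}+c_{bc}\frac{\sin H_At+\sin(H_D-H_A)t}{\Delta_A\Delta_D}\\
&+\bar x\,c_{ac}\frac{\sin H_Ct}{\Delta_A\Delta_C}-x\,c_{ab}\frac{\sin H_Bt}{\Delta_A\Delta_B}\Big\}.
\end{aligned}\tag{2.22}
$$

A single spin asymmetry needs a helicity flip and a phase [20]. Here the mass supplies the flip, and the Landau–Pomeranchuk–Migdal (LPM) interference supplies the phase. Neither a loop nor an odderon is required.

## 3 Application to heavy quark polarization

Beyond first order, the differential functions require the color matrix $\rho$. We now show that their lowest moments do not, and we evaluate these moments.

### 3.1 Exact moments

We return to fixed Cartesian axes and write $\langle f,g\rangle=\int d^2k\,f^*g$. From the solution of the first equation in (2.10), define

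$$
Z_\alpha=-\int_0^Ldt\,\langle Vf_\alpha,\psi_\alpha\rangle,\qquad Z_T=Z_1+Z_2,\qquad Z=Z_T+Z_0 . \tag{3.1}
$$

Let "med" denote the difference from the vacuum, and let momentum integrals be taken over $|\boldsymbol k|<\Lambda$ with $\Lambda\to\infty$. We will show that, to all orders in opacity and for any $N_c$,

$$
\boxed{\ \int d^2k\,|\boldsymbol k|\,\big(W_e^{\rm med}+iW_o\big)=\nu\,(Z_T-Z_0^*),\qquad\text{so that}\qquad \int d^2k\,|\boldsymbol k|\,W_o=\nu\,{\rm Im}\,Z\ } \tag{3.2}
$$

The same argument gives the known BDMPS-Z spectra [3, 18] in the form

$$
\int d^2k\,W_T^{\rm med}=2\,{\rm Re}\,Z_T,\qquad \int d^2k\,W_0^{\rm med}=2\,{\rm Re}\,Z_0 . \tag{3.3}
$$

The derivation has three steps.

*Shifts of the integration variable.* Suppose $|G(\boldsymbol k)|\le\langle k\rangle^{-2}+\langle k-\ell q\rangle^{-2}$. Shifting $\boldsymbol k$ by a fixed multiple of $\boldsymbol q$ changes $\int_{|\boldsymbol k|<\Lambda}G$ only through an annulus of width $O(|\boldsymbol q|)$. The change is at most $K\ln(1+\langle q\rangle)$, and it vanishes as $\Lambda\to\infty$.

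By (2.13), all integrands below satisfy this bound, up to a factor $K\langle q\rangle$. The function $w\,\langle q\rangle\ln(1+\langle q\rangle)$ is integrable. Dominated convergence therefore allows us to shift $\boldsymbol k$ under the $\boldsymbol q$ integral. In particular,

$$\int d^2k\,f_\alpha V\psi_\alpha=\langle Vf_\alpha,\psi_\alpha\rangle,\qquad \int d^2k\,V\psi_0=0 .$$

*The four-body term drops out.* Each bracket in (2.20) has the form $G(\boldsymbol k+\ell\boldsymbol q)-G(\boldsymbol k)$, with $\ell=-\bar x$ in the first bracket and $\ell=x$ in the other three. Its integral over $\boldsymbol k$ vanishes. Together with (2.12), this proves (3.3).

For the component $\rho_{i0}$, the function $G$ is absolutely integrable by (2.13), and the first moment of the bracket is $-\ell q_i\int G$. The first moment of (2.20) is therefore

$$
\int d^2q\,w\,q_i\int d^2k\,\Big\{(\bar xC_c-xC_b)\,\rho^1_{i0}(\boldsymbol k,\boldsymbol k)-x\big[\rho^T_{i0}(\boldsymbol k-\boldsymbol q,\boldsymbol k)+\rho^T_{i0}(\boldsymbol k,\boldsymbol k-\boldsymbol q)\big]\Big\}. \tag{3.4}
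$$

The inner integral is even in $\boldsymbol q$, as the shift $\boldsymbol k\to\boldsymbol k+\boldsymbol q$ shows. Hence (3.4) vanishes, whatever the color state of the pair.

*The remaining terms.* The left side of (3.2) is $\int d^2k\,k_iW^{\rm med}_{i0}$. From (2.1), we have $k_if_0=\nu f_i$ and $k_if_i=1-\nu f_0$. Equation (2.12) then gives

$$
\int d^2k\,k_iW_{i0}^{\rm med}=-\int dt\int d^2k\,\big[\nu f_i\,V\psi_i+(1-\nu f_0)(V\psi_0)^*\big]=\nu Z_T-\nu Z_0^* ,
$$

which is (3.2).

As a check, one can integrate (2.22) directly with the weight $|\boldsymbol k|$. The terms with phase differences cancel, and the rest equals $\nu\,{\rm Im}\,Z^{(1)}$, with $Z^{(1)}$ given in (3.10) below.

We now translate these moments into observables. For $Q\to Qg$, the medium-induced unpolarized, helicity and transversity kernels are

$$
\frac{dN_{U,L}}{dx}=\frac{\alpha_sC_F}{\pi^2x}\,{\rm Re}\big[(1+\bar x^2)Z_T\pm x^2Z_0\big],\qquad \frac{dN_T}{dx}=\frac{\alpha_sC_F}{\pi^2x}\,2\bar x\,{\rm Re}\,Z_T . \tag{3.5}
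$$

The last two provide the real-emission terms for polarized versions of the in-medium fragmentation functions of [6].

For a transversely polarized parent, the medium-induced probability of reversing the spin is obtained from (2.16) with $\boldsymbol S'=-\boldsymbol S$:

$$
\frac{dN_{\rm flip}}{dx}=\frac{\alpha_sC_F}{2\pi^2}\,x\,{\rm Re}\,Z . \tag{3.6}
$$

Summing instead over $\boldsymbol S'$, the Collins moment of the gluon is

$$
\boldsymbol{\mathcal C}(x)\equiv\int d^2k\;\boldsymbol k\,\frac{dN(\boldsymbol S)}{dx\,d^2k}=\frac{\alpha_sC_F}{2\pi^2}\,x\bar x\,m\;{\rm Im}\,Z\;\,\boldsymbol S\times\hat{\boldsymbol z}. \tag{3.7}
$$

Finally, consider an unpolarized parent. Let the produced heavy quark have momentum fraction $y$, transverse momentum $\boldsymbol p$ relative to the pair axis, and polarization $\boldsymbol P$. Both channels take the same form,

$$
\Pi(y)\equiv\int d^2p\;(\boldsymbol p\times\hat{\boldsymbol z})\cdot\boldsymbol P\,\frac{dN}{dy\,d^2p}=\frac{\alpha_s}{\pi^2}\begin{Bmatrix}C_F\\T_R\end{Bmatrix}(1-y)\,m\;{\rm Im}\,Z . \tag{3.8}
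$$

The upper entry refers to $Q\to Qg$ with $y=\bar x$, and the lower one to $g\to Q\bar Q$ with $y=x$.

### 3.2 Dispersion relation

Equations (3.6) and (3.7) are the real and imaginary parts of one function. We keep $x$, $m$ and the medium fixed and continue $E$ to the upper half plane. There ${\rm Im}\,s<0$ and $|e^{-iHt}|\le1$, so the bounds of section 2.3 hold uniformly. Thus $Z(E)$ is analytic and bounded. Since $V$ and $f$ are real, $Z(-E^*)=Z(E)^*$.

The inequality $|1-e^{-iHt}|\le(2|H|t)^{1/2}$ gives $|\psi^{(0)}_\alpha|\le(2|s|t)^{1/2}$. Because $Vf_\alpha$ is integrable, iteration yields $Z=O(|E|^{-1/2})$. The same estimate, applied to the difference of two phases, shows that $Z$ is Hölder continuous for real $E\neq0$. Cauchy's formula then gives

$${\rm Im}\,Z(E)=\frac{2E}{\pi}\,{\rm PV}\!\int_0^\infty dE'\,\frac{{\rm Re}\,Z(E')}{E^2-E'^2}.$$

In terms of observables,

$$
\boxed{\ \boldsymbol{\mathcal C}(x,E)=\bar x\,m\;\boldsymbol S\times\hat{\boldsymbol z}\;\frac{2E}{\pi}\,{\rm PV}\!\int_0^\infty\frac{dE'}{E^2-E'^2}\,\frac{dN_{\rm flip}}{dx}(x,E')\ } \tag{3.9}
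$$

No property of the medium appears in this relation. It is an identity between leading-power kernels. Low energies $E'<E_0\ll E$, where these kernels are only a formal continuation, enter with weight $O(E_0/E)$.

### 3.3 Thin media and the high-energy limit

In this subsection we use the rate (2.3). With $\boldsymbol k'=\boldsymbol k+\boldsymbol q$, one has

$$\sum_\alpha f_\alpha(\boldsymbol k)\,[f_\alpha(\boldsymbol k)-f_\alpha(\boldsymbol k')]=\frac{\boldsymbol q\cdot\boldsymbol k'}{(\boldsymbol k^2+\nu^2)(\boldsymbol k'^2+\nu^2)} .$$

We write $\boldsymbol q/(\boldsymbol q^2+\mu^2)^2=-\frac12\nabla_q(\boldsymbol q^2+\mu^2)^{-1}$ and integrate by parts. This gives

$$
Z^{(1)}=\pi\int dt\,\gamma(t)\int_0^\infty dk^2\,\frac{1-e^{-iHt}}{k^2+\nu^2}\sum_jc_jF(k;\ell_j\mu), \tag{3.10}
$$

$$
F(k;\mu)=\int d^2q\;\frac{\mu^2}{\boldsymbol q^2+\mu^2}\;\frac{\nu^2}{\pi[(\boldsymbol k+\boldsymbol q)^2+\nu^2]^2}. \tag{3.11}
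$$

The function $F$ is positive and increases with $\mu$, while $F/\mu^2$ decreases. For $Q\to Qg$, the negative term in the sum over $j$ is controlled by $F(k;x\mu)\le F(k;\mu)$. For $g\to Q\bar Q$, it is controlled by $F(k;\mu)\le4F(k;\ell\mu)$ with $\ell=\max(x,\bar x)$. The sum is therefore positive for $N_c\ge2$. If $\gamma(t)$ is non-increasing, then $\int dt\,\gamma\sin Ht\ge0$. Hence **${\rm Im}\,Z^{(1)}>0$ at every energy for a uniform or diluting medium.**

Next we take $E\to\infty$ at fixed $x$, $m$ and medium. Let $U$ be the propagator of $iH+V$. The higher orders in opacity are

$$Z-Z^{(1)}=\sum_\alpha\int_0^Ldt\int_0^tdt'\,\langle Vf_\alpha,U(t,t')V\psi^{(0)}_\alpha(t')\rangle .$$

Direct differentiation gives $|\nabla\psi^{(0)}_\alpha|\le5st$, so $V\psi_\alpha^{(0)}/s$ is uniformly bounded. It tends pointwise to $-itVv_\alpha$, which vanishes because $v_\alpha$ is linear or constant in $\boldsymbol k$. Dominated convergence in the series for $U$ then shows that $Z-Z^{(1)}=o(1/E)$.

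In (3.11), $F$ is the convolution of $\mu^2/(k^2+\mu^2)$ with a normalized density that has a finite first moment. The difference between $F$ and $\mu^2/(k^2+\mu^2)$ is thus integrable with zero integral, and it contributes $o(s)$ to (3.10). The remaining $k^2$ integral equals $ist\mu^2[1-\gamma_E-\ln(ist\mu^2)]+o(s)$. To all orders in opacity, we obtain

$$
Z=\frac{\pi\mu^2}{2x\bar xE}\int dt\,t\,\gamma(t)\sum_jc_j\ell_j^2\left[\frac\pi2+i\left(\ln\frac{2x\bar xE}{\ell_j^2\mu^2t}+1-\gamma_E\right)\right]+o(1/E). \tag{3.12}
$$

For $x\ll1$, the real part reproduces the high-energy tail of the GLV spectrum [4]. The imaginary part is positive and larger by a logarithm, in agreement with (3.9). In a uniform medium, the single spin moments therefore scale as $\alpha_s\,m\,\mu^2L^2\ln E/(\lambda_gE)$.

### 3.4 Thick media

Now let $w$ be any allowed nonzero rate that is constant for $0<t<L$. On square-integrable functions, $V\ge0$ is bounded and $H\ge s\nu^2$. Hence $\mathcal G=(iH+V)^{-1}$ is bounded, and $e^{-(iH+V)t}$ is a contraction. With $\phi_\alpha=\mathcal GVf_\alpha$, the solution of (2.10) is

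$$\psi_\alpha=-(1-e^{-(iH+V)t})(f_\alpha-\phi_\alpha).$$

The function $g_\alpha=\mathcal G(f_\alpha-\phi_\alpha)$ is square integrable, because $H^{-1}f_\alpha$ is and $\mathcal G=(1-\mathcal GV)(iH)^{-1}$. Integrating over $t$ gives

$$
Z=\zeta L-\sum_\alpha\langle Vf_\alpha,(1-e^{-(iH+V)L})g_\alpha\rangle,\qquad \zeta=\sum_\alpha\langle Vf_\alpha,f_\alpha-\phi_\alpha\rangle . \tag{3.13}
$$

The second term of $Z$ is bounded by $2\sum_\alpha\|Vf_\alpha\|\|g_\alpha\|$ for all $L$. Substituting $Vf_\alpha=(iH+V)\phi_\alpha$, we find

$$
{\rm Im}\,\zeta=\sum_\alpha\langle\phi_\alpha,H\phi_\alpha\rangle>0 . \tag{3.14}
$$

**In a thick medium, the single spin moments thus grow linearly with $L$ and have a definite sign**, for every mass, energy and scattering rate. On average, the heavy quark is polarized along $\boldsymbol p\times\hat{\boldsymbol z}$, and a polarized quark emits gluons toward $\boldsymbol S\times\hat{\boldsymbol z}$.

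To obtain a closed form, we make the customary harmonic approximation $V=\hat q\,\boldsymbol r^2/4$, where $\hat q$ includes the factor $\sum_jc_j\ell_j^2$. The resolvent identity turns (3.13) into

$$\zeta=s^2\sum_\alpha\int_0^\infty d\tau\,\langle v_\alpha,(e^{-(iH+V)\tau}-e^{-iH\tau})v_\alpha\rangle .$$

With $\kappa=e^{i\pi/4}\sqrt{s\hat q}$, the oscillator propagator at the origin gives

$$
\zeta_T=\pi\int_0^\infty d\tau\,e^{-is\nu^2\tau}\Big(\frac1{\tau^2}-\frac{\kappa^2}{\sinh^2\kappa\tau}\Big),\qquad
\zeta_0=i\pi s\nu^2\int_0^\infty d\tau\,e^{-is\nu^2\tau}\Big(\frac1\tau-\frac{\kappa}{\sinh\kappa\tau}\Big).
$$

The real parts are Migdal's functions [21], up to normalization. We rotate $u=\kappa\tau$ to the real axis, integrate $\zeta_T$ by parts, and use $\coth u-1/\sinh u=\tanh(u/2)$. The result is

$$
\zeta=\frac{\pi\kappa}{2}\int_0^\infty du\,\frac{e^{-\xi u}}{\cosh^2(u/2)},\qquad \xi=e^{i\pi/4}\frac{\nu^2}{\sqrt{2x\bar xE\hat q}} . \tag{3.15}
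$$

An integral of the same form appears in [15], where it describes the coupling of the electron spin to an external field in matter.

For $|\xi|\gg1$, the leading terms are ${\rm Re}\,\zeta=\pi\hat q/(2\nu^2)$ and ${\rm Im}\,\zeta=\pi\hat q^2/(4s\nu^6)$. The latter also follows directly from (3.14) with $\phi_\alpha\simeq(iH)^{-1}Vf_\alpha$.

In the LPM regime $|\xi|\ll1$, we have $\zeta_0/\zeta_T\to0$ and $\zeta\to\pi\kappa$, so that ${\rm Im}\,\zeta={\rm Re}\,\zeta$. The medium then cancels from the polarization moment per medium-induced splitting:

$$
\frac{\Pi(y)}{dN^{\rm med}/dy}\;\to\;m\,\frac{(1-y)^2}{1+y^2}\quad(Q\to Qg),\qquad
\frac{\Pi(y)}{dN^{\rm med}/dy}\;\to\;m\,\frac{1-y}{y^2+(1-y)^2}\quad(g\to Q\bar Q). \tag{3.16}
$$

These limits are independent of $\hat q$, $L$, $E$, $\alpha_s$ and $N_c$. For a symmetric $g\to Q\bar Q$ splitting, the momentum-weighted polarization equals the quark mass.

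## 4 Conclusions and outlook

We have extended the massive in-medium splitting functions of [6] to arbitrary quark spins and all orders in opacity, with exact color. Five functions describe each channel, and we gave all of them explicitly at first order. The LPM phases, whose cosines determine the spin-averaged spectrum, also generate single transverse spin effects at leading power. Their first moments are given exactly by the imaginary part of a three-body amplitude, and the Collins moment is tied to the spin-flip spectrum by a dispersion relation.

Several questions remain open. Beyond first order, the $\boldsymbol k$-differential functions are given as convergent series and not in closed form. We established ${\rm Im}\,Z>0$ for thick media, at high energy, and at first order for non-increasing densities, but not for every finite medium. Equations (3.15) and (3.16) rely on the harmonic approximation. We have not performed a numerical study.

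A prediction for $\Lambda_c$ or $\Lambda_b$ polarization inside jets will also require multiple emissions, polarized fragmentation functions and the vacuum baseline. The medium input to such a calculation is inexpensive: Eq. (3.2) needs only the complex solution of the equation that is already solved for the energy spectrum.

## References

[1] A. F. Falk and M. E. Peskin, Phys. Rev. D 49 (1994) 3320; M. Galanti et al., JHEP 11 (2015) 067.

[2] S. Li and H.-U. Yee, arXiv:1905.10463.

[3] R. Baier, Y. L. Dokshitzer, A. H. Mueller, S. Peigné and D. Schiff, Nucl. Phys. B 483 (1997) 291; B. G. Zakharov, JETP Lett. 63 (1996) 952.

[4] M. Gyulassy, P. Lévai and I. Vitev, Phys. Rev. Lett. 85 (2000) 5535.

[5] G. Ovanesyan and I. Vitev, JHEP 06 (2011) 080; Phys. Lett. B 706 (2012) 371.

[6] Z.-B. Kang, F. Ringer and I. Vitev, JHEP 03 (2017) 146, arXiv:1610.02043.

[7] I. Vitev, arXiv:2608.21145.

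[8] M. D. Sievert, I. Vitev and B. Yoon, Phys. Lett. B 795 (2019) 502, arXiv:1903.06170.

[9] M. Attems et al., JHEP 01 (2023) 080, arXiv:2203.11241.

[10] J. H. Isaksen and K. Tywoniuk, JHEP 09 (2023) 049, arXiv:2303.12119.

[11] C. Andres and F. Dominguez, arXiv:2603.27846.

[12] M. Leitão, J. G. Milhano and A. Soto-Ontoso, arXiv:2606.26039.

[13] J. Barata, C. A. Salgado and J. M. Silva, arXiv:2407.04774.

[14] J. M. Silva and A. Soto-Ontoso, arXiv:2511.17737.

[15] V. N. Baier and V. M. Katkov, arXiv:hep-ph/0011340; arXiv:hep-ph/0309211.

[16] Y. V. Kovchegov and M. D. Sievert, Phys. Rev. D 86 (2012) 034028.

[17] J. D. Bjorken, J. B. Kogut and D. E. Soper, Phys. Rev. D 3 (1971) 1382.

[18] S. Caron-Huot and C. Gale, Phys. Rev. C 82 (2010) 064902, arXiv:1006.2379.

[19] J. C. Collins, Nucl. Phys. B 396 (1993) 161.

[20] G. L. Kane, J. Pumplin and W. Repko, Phys. Rev. Lett. 41 (1978) 1689.

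[21] A. B. Migdal, Phys. Rev. 103 (1956) 1811.
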